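\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\pl}{\partial}
\newcommand{\cb}{\underline{c}}
\newcommand{\gb}{\underline{\gamma}}
\newcommand{\X}{\tilde X}
\newcommand{\HH}{\mathcal H}
\newcommand{\hm}{\hat m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The threshold for supertranslation invariance]{Conserved quantities at null infinity: the threshold for supertranslation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

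\begin{document}

\begin{abstract}
The angular momentum and center of mass radiated by an isolated system are total fluxes through future null infinity. For the Chen-Wang-Yau definitions, these fluxes are known to be supertranslation invariant when the news decays like $|u|^{-1-\varepsilon}$. We remove this decay assumption. The flux of angular momentum is invariant whenever the news is square integrable in $u$ with values in $H^{1/2}(S^2)$, even if the memory is infinite. The same holds for the center of mass with $H^1(S^2)$. Limits in $u$ are taken in the Ces\`aro sense, and are ordinary limits if the news and its gradient are $o(|u|^{-1/2})$. All three exponents are optimal. Under a scale invariant bound on the news we also obtain necessary and sufficient conditions. The angular momentum flux is invariant exactly when the shear is $o(|u|^{1/2})$, and both fluxes are invariant exactly when the energy radiated between $u$ and $2u$ tends to zero.
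\end{abstract}

\maketitle

\section{Introduction}

An isolated gravitating system loses energy and angular momentum to radiation, and a distant observer records these losses at future null infinity $\mathscr I^+$. The total loss of energy is given by the Bondi mass loss formula \cite{BVM, Sachs}. It does not depend on how $\mathscr I^+$ is cut into spheres of constant retarded time $u$. The classical flux of angular momentum \cite{AS, DS}, on the other hand, changes under a supertranslation $u=\bar u+f(x)$. Penrose \cite{Penrose} regarded this as an obstacle to speaking of radiated angular momentum at all.

The limits at $\mathscr I^+$ of the Chen-Wang-Yau (CWY) quasilocal conserved quantities \cite{CWY}, computed by Keller-Wang-Yau \cite{KWY}, contain correction terms that remove the ambiguity. A correction of the same kind was found by Comp\`ere-Oliveri-Seraj \cite{COS}. It is proved in \cite{CWWY1, CKWWY}, see also \cite[Theorem 4.2]{Survey}, that the total fluxes of the CWY angular momentum and center of mass are supertranslation invariant if the news satisfies
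\begin{equation}\label{old}
N_{ab}(u,x)=O(|u|^{-1-\varepsilon})\quad\text{as } u\to\pm\infty .
\end{equation}
Later work treats other BMS charges \cite{CWWY2}, the double null gauge \cite{CWWY3}, continuity with respect to the cut \cite{CPWWWY}, and the behavior under boosts \cite{JP}. To our knowledge, all existing proofs of invariance of the total flux pass to the limits of the mass aspect and the shear at $u=\pm\infty$, and so rely on the integrability of the news.

Finiteness of the radiated energy only says that the news is \emph{square} integrable, and there is reason to look at the range between the two conditions. In the quadrupole approximation \cite{Peters}, a circular binary that has been spiralling in since $u=-\infty$ has news of size $|u|^{-5/8}$. It radiates finite energy and infinite angular momentum. In the slowly decaying vacuum spacetimes of Bieri \cite{Bieri1, Bieri2}, the news is only known to be $O(|u|^{-1/2})$ and the memory can diverge. Neither satisfies \eqref{old}. We mention them as motivation only, since our results are stated in the Bondi-Sachs framework.

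In this article we locate the threshold for supertranslation invariance. Theorem \ref{main} shows that finite radiated energy suffices, provided the energy integral also controls half an angular derivative of the news (one derivative for the center of mass). No pointwise decay is needed and the shear may be unbounded. When the flux diverges, both its divergent part and its finite part are invariant. Theorem \ref{iff} is a converse, which gives necessary and sufficient conditions for invariance. Theorem \ref{sharp} shows that the exponents of decay and of regularity cannot be improved.

Our starting point is an exact comparison of the two coordinate systems at finite $u$, in which all terms linear in the shear cancel. For rotations, a comparison of two cuts was carried out in \cite[Section 4]{CPWWWY} to prove continuity, and we borrow from it the use of the modified mass aspect and of the potential of the shear increment. The converse is proved by rescaling the shear at $u=-\infty$. Invariance forces the limiting tensor to have constant length on each sphere, and the topology of $S^2$ then forces it to vanish.

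We review the definitions and state the theorems in Section 2. The comparison formula is derived in Section 3, and the three theorems are proved in Sections 4, 5, and 6.

\section{Conserved quantities at null infinity}

\subsection{The description of null infinity}
In a Bondi-Sachs coordinate system, $\mathscr I^+=\R\times S^2$ has coordinates $(u,x)$. Let $\sigma_{ab}$, $\epsilon_{ab}$, $\na$, and $\Delta$ be the metric, area form, connection, and Laplacian of the unit sphere, and let $\X^k$, $k=1,2,3$, be its coordinate functions. We use the conventions of \cite{Survey} for the mass aspect $m$, the angular momentum aspect $N_a$, the shear $C_{ab}$, and the news $N_{ab}=\pl_uC_{ab}$. Without indices, $C$ and $N$ always denote the shear and the news. In terms of the modified mass aspect $\hm=m-\frac14\na^a\na^bC_{ab}$, the vacuum Einstein equations imply \cite[Section 3]{CKWWY}
\begin{equation}\label{evol}
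\begin{split}
\pl_u\hm&=-\tfrac18|N|^2,\\
\pl_uN_a&=\na_am-\tfrac14\na^d(\na_d\na^eC_{ea}-\na_a\na^eC_{ed})+\tfrac14\na_a(C_{be}N^{be})\\
&\quad-\tfrac14\na_b(C^{bd}N_{da})+\tfrac12C_{ab}\na_dN^{db}.
\end{split}
\end{equation}
By \emph{null infinity data} we mean a smooth solution $(m,N_a,C_{ab})$ of \eqref{evol} on $\R\times S^2$.

For a function $h$ and a symmetric traceless tensor $A$, put
\[
(\HH h)_{ab}=\na_a\na_bh-\tfrac12\sigma_{ab}\Delta h,\qquad (*A)_{ab}=\epsilon_a{}^dA_{db}.
\]
The kernel of $\HH$ consists of the modes $\ell\le1$, and $\na^a\na^b(\HH h)_{ab}=\frac12\Delta(\Delta+2)h$. The shear has a unique decomposition
\[
C=\HH c+*\HH\cb
\]
with potentials $c,\cb$ of modes $\ell\ge2$. The ranges of $\HH$ and $*\HH$ are $L^2$ orthogonal. We write $\|\cdot\|_s$ for the norm of $H^s(S^2)$.

\subsection{Definitions of angular momentum and center of mass}
As in \cite{CKWWY}, we omit an overall factor $\frac1{8\pi}$. The energy and linear momentum are $E=\int_{S^2}2m$ and $P^k=\int_{S^2}2m\X^k$.

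Let $Y$ be either the rotation field $Z_k^a=\epsilon^{ab}\na_b\X^k$ or the boost field $\na^a\X^k$. Then
\[
\na_aY_b=\psi\sigma_{ab}+\omega\epsilon_{ab},
\]
where $(\psi,\omega)=(0,\X^k)$ for the rotation and $(\psi,\omega)=(-\X^k,0)$ for the boost. We let $D_Y=\mathcal L_Y-\psi$ act on functions and on symmetric traceless tensors:
\begin{equation}\label{DY}
D_Yh=Y(h)-\psi h,\qquad D_YA=\na_YA+\psi A+2\omega*\!A.
\end{equation}
The classical (Dray-Streubel) quantity and its correction are
\begin{align*}
\tilde Q_Y&=\int_{S^2}\Big[Y^a\Big(N_a-\tfrac14C_{ab}\na_dC^{db}-\tfrac1{16}\na_a|C|^2\Big)+2u\psi m\Big],\\
Q_Y&=\tilde Q_Y+\int_{S^2}m\,D_Yc .
\end{align*}
After an integration by parts, the CWY angular momentum and center of mass of \cite[Section 4.3]{Survey} become
\[
J^k=Q_{Z_k},\qquad C^k=Q_{\na\X^k}+M^k,
\]
where
\[
M^k=-\int_{S^2}\Big[2mZ_k(\cb)+\tfrac1{16}\X^k|\na(\Delta+2)\cb|^2\Big].
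\]

\subsection{Supertranslations}
Consider a supertranslation $u=\bar u+f(x)$ with $f$ smooth, and write
\[
f=t+f_{\ell\ge2},\qquad t=\alpha_0+\alpha_i\X^i .
\]
Quantities of the new system carry a bar. We compare the two systems at equal values of their time coordinates, and denote this value by $u$. With $(Sh)(u,x)=h(u+f(x),x)$, the data transform by \cite[Section 2.2 and Theorem 3.2]{CWWY4}
\begin{equation}\label{transf}
\bar C=SC-2\HH f,\qquad \bar N=SN,\qquad \bar{\hm}=S\hm+\tfrac14\Delta(\Delta+2)f.
\end{equation}
Of $\bar N_a$ we only use that it solves \eqref{evol}. This determines $\bar J^k$ and $\bar C^k$ up to constants, which do not affect fluxes.

Write $\delta J^k=J^k(+\infty)-J^k(-\infty)$ for the total flux, and similarly for the other quantities. The theorem of \cite{CWWY1, CKWWY} states that, under \eqref{old},
\begin{equation}\label{law}
\delta\bar J^k=\delta J^k+\alpha_i\epsilon^{ik}{}_j\,\delta P^j,\qquad
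\delta\bar C^k=\delta C^k+\alpha_0\,\delta P^k+\alpha_k\,\delta E .
\end{equation}
Thus $f_{\ell\ge2}$ has no effect, and $t$ acts as in special relativity. For slowly decaying news the individual terms in \eqref{law} may diverge, so we work with the differences
\begin{align*}
R_J^k(u)&=\bar J^k(u)-J^k(u)-\alpha_i\epsilon^{ik}{}_jP^j(u),\\
R_C^k(u)&=\bar C^k(u)-C^k(u)-\alpha_0P^k(u)-\alpha_kE(u).
\end{align*}
The \emph{Ces\`aro limit} of a function $g$ at $\pm\infty$ is $\lim_{T\to\infty}\frac1T\int_0^Tg(\pm u)\,du$. It equals the ordinary limit whenever the latter exists.

\begin{definition}\label{def}
The total flux of angular momentum is \emph{supertranslation invariant} if, for every $f$ and $k$, the Ces\`aro limits of $R_J^k$ at $+\infty$ and $-\infty$ exist and are equal. For the center of mass we require the same of $R_C^k$.
\end{definition}

If the fluxes in \eqref{law} exist, this is exactly \eqref{law}. Remark \ref{means} shows that averaging is needed once pointwise decay is given up.

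\subsection{Supertranslation invariance of the total fluxes}
Our hypotheses concern the unbarred system only. They are expressed through
\[
e_s(u)=\Big|\int_u^{2u}\|N(v)\|_s^2\,dv\Big| .
\]
By \eqref{evol}, $e_0(u)=4|E(2u)-E(u)|$.

\begin{theorem}\label{main}
Consider any null infinity data and any supertranslation.
\begin{enumerate}
\item If $e_{1/2}(u)\to0$ as $u\to\pm\infty$, then the total flux of angular momentum is supertranslation invariant. More precisely, for some constant $\kappa$,
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_{-T}^T|R_J^k(u)-\kappa|\,du=0 .
\end{equation}
\item If $e_1(u)\to0$ as $u\to\pm\infty$, the same holds for the center of mass and $R_C^k$.
\item If $|N|+|\na N|=o(|u|^{-1/2})$ uniformly on $S^2$, then $R_J^k$ and $R_C^k$ converge to these constants in the ordinary sense. If $|N|+|\na N|=O(|u|^{-p})$ with $\frac12<p<1$, the rate is $O(|u|^{1-2p})$.
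\end{enumerate}
\end{theorem}

Part (3) contains the earlier theorem. Here we read \eqref{old} as applying also to angular derivatives of the news, as its proof requires. Theorem \ref{sharp}(2) shows that some such assumption is indispensable.

\begin{corollary}\label{finite}
Suppose $\int_{-\infty}^\infty\|N\|_{1/2}^2\,du<\infty$.
\begin{enumerate}
\item With Ces\`aro limits, $\delta J^k$ exists if and only if $\delta\bar J^k$ exists, and then \eqref{law} holds. In particular, \eqref{law} holds whenever both exist as ordinary limits.
\item Suppose that at each end $J^k$ and $\bar J^k$ are, up to $o(1)$, finite linear combinations of terms $|u|^p(\log|u|)^q$ with $p,q\ge0$. Then their divergent terms coincide, and their constant terms satisfy \eqref{law}.
\end{enumerate}
The same holds for $C^k$ if $\int_{-\infty}^\infty\|N\|_1^2\,du<\infty$.
\end{corollary}

For example, if the news has only finitely many harmonic modes, the hypotheses say only that the Bondi energy is bounded.

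For the converse we assume that $E$ is bounded below, as it is under the hypotheses of the positivity theorem for the Bondi mass \cite{SY}. We also assume a scale invariant bound, which holds if the news and two of its angular derivatives are $O(|u|^{-1/2})$.

\begin{theorem}\label{iff}
Suppose that $E$ is bounded below and that $e_s$ is bounded for some $s>1$.
\begin{enumerate}
\item The total flux of angular momentum is supertranslation invariant if and only if
\[
\|C(u)\|_{L^2}=o(|u|^{1/2})\quad\text{as }u\to-\infty .
\]
\item The total fluxes of angular momentum and center of mass are both supertranslation invariant if and only if
\[
E(2u)-E(u)\to0\quad\text{as }u\to-\infty .
\]
\end{enumerate}
\end{theorem}

The two conditions differ. News equal to $|u|^{-1/2}\cos u$ times a fixed nonzero tensor for $u\le-1$ satisfies the first but not the second.

\begin{theorem}\label{sharp}
In each of the following cases, there are null infinity data with $E>0$ and $P^k=J^k=C^k=0$ for all $u$ and $k$, and a supertranslation of modes $\ell\ge2$, with the stated properties. The barred fluxes are ordinary limits.
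\begin{enumerate}
\item The news and all its angular derivatives are $O(|u|^{-1/2})$, and $\delta\bar J^1>0$.
\item $e_{1/2}$ is bounded, $\|N\|_{L^\infty}+\|N\|_s=O(e^{-|u|})$ for every $s<\frac12$, and $\delta\bar J^3=\frac14$.
\item $e_1$ is bounded, $\|N\|_{L^\infty}+\|N\|_s=O(e^{-|u|})$ for every $s<1$, and $\delta\bar C^3=-\frac1{16}$.
\end{enumerate}
\end{theorem}

\section{Conserved quantities under a supertranslation}

We first collect some identities. The flux formula \eqref{flux} is that of Ashtekar-Streubel \cite{AS}, and we derive it from \cite{CKWWY} to fix signs.

\begin{lemma}\label{ident}
The operator $D_Y$ is skew-adjoint on symmetric traceless tensors, and $D_Y\HH=\HH D_Y$. Moreover,
\begin{gather}
Q_Y=\tilde Q_Y+\int_{S^2}\hm\,D_Yc,\label{hat}\\
\pl_u\tilde Q_Y=-\frac14\int_{S^2}F,\qquad F=\la N,D_YC\ra+u\psi|N|^2.\label{flux}
\end{gather}
\end{lemma}

\begin{proof}
Skew-adjointness follows from \eqref{DY}, since $\na_aY^a=2\psi$ and $*$ is skew. As $Y$ is conformal Killing,
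\[
\mathcal L_Y\na_a\na_bh=\na_a\na_b(Yh)-\na_a\psi\na_bh-\na_b\psi\na_ah+\sigma_{ab}\la\na\psi,\na h\ra .
\]
Taking traceless parts and using $\HH\psi=0$ gives $\mathcal L_Y\HH h=\HH(Yh-\psi h)+\psi\HH h$, that is, $D_Y\HH=\HH D_Y$. Consequently
\[
\int_{S^2}(\na^a\na^bC_{ab})D_Yc=\int_{S^2}\la C,\HH D_Yc\ra=\int_{S^2}\la\HH c,D_Y\HH c\ra=0,
\]
which is \eqref{hat}.

In our notation, \cite[Theorem 1.2]{CKWWY} states that \eqref{evol} implies
\[
\pl_u\tilde Q_Y=\frac14\int_{S^2}\Big[Y^a(C_{ab}\na_dN^{bd}-N_{ab}\na_dC^{bd})-\omega\la N,*C\ra-u\psi|N|^2\Big].
\]
A symmetric traceless tensor on a surface satisfies $\na_dC_{ab}-\na_aC_{db}=\sigma_{db}\na^eC_{ea}-\sigma_{ab}\na^eC_{ed}$. Contracting with $Y^dN^{ab}$ and integrating by parts, we get
\[
\int_{S^2}Y^a(C_{ab}\na_dN^{bd}-N_{ab}\na_dC^{bd})=-\int_{S^2}\la N,\na_YC+\psi C+\omega*\!C\ra .
\]
Now \eqref{flux} follows from \eqref{DY}.
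\end{proof}

Since $m=\hm+\frac18\Delta(\Delta+2)c$, we can write $M^k=-2\int_{S^2}\hm Z_k(\cb)+B^k(C)$, where
\[
B^k(C)=-\int_{S^2}\Big[\tfrac14\big(\Delta(\Delta+2)c\big)Z_k(\cb)+\tfrac1{16}\X^k|\na(\Delta+2)\cb|^2\Big].
\]
The potentials have two more derivatives than $C$, so $B^k$ is a bounded quadratic form on $H^1$.

Define the increments
\begin{equation}\label{incr}
G=SC-C=\int_u^{u+f}N\,dv,\qquad \mu=S\hm-\hm=-\frac18\int_u^{u+f}|N|^2\,dv,
\end{equation}
and let $\gamma,\gb$ be the potentials of $G$.

\begin{proposition}\label{exact}
For any null infinity data and any $f$, there are constants $\kappa,\kappa'$ such that
\begin{align*}
R_J^k&=\kappa+R_1+R_3&&\text{with }Y=Z_k,\\
R_C^k&=\kappa'+R_1+R_2+R_3+R_4+R_5&&\text{with }Y=\na\X^k,
\end{align*}
where
\begin{align*}
R_1&=-\frac14\int_{S^2}\int_u^{u+f}\la N,D_YC\ra\,dv,&
R_2&=-\frac14\int_{S^2}\psi\int_u^{u+f}v|N|^2\,dv,\\
R_3&=\int_{S^2}\big[\mu\,D_Y(c+2t)+(S\hm)D_Y\gamma\big],&
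R_4&=-2\int_{S^2}\big[\mu\,Z_k(\cb)+(S\hm)Z_k(\gb)\big],\\
R_5&=B^k(C+G)-B^k(C).
\end{align*}
\end{proposition}

\begin{proof}
The chain rule gives
\[
D_Y(SC)=S(D_YC)+Y(f)SN,\qquad u\,S|N|^2=S(u|N|^2)-f\,S|N|^2 .
\]
By \eqref{transf} and Lemma \ref{ident}, the flux density of the barred system is therefore
\[
\bar F=SF+(D_Yf)\,S|N|^2-2\la SN,\HH D_Yf\ra .
\]
We have $SF-F=\pl_u\int_u^{u+f}F\,dv$, $S|N|^2=-8\pl_uS\hm$, and $SN=\pl_uSC$. Integrating \eqref{flux} in both systems, we obtain
\begin{equation}\label{classical}
\bar{\tilde Q}_Y-\tilde Q_Y=\text{const}+R_1+R_2+2\int_{S^2}(S\hm)D_Yf+\frac12\int_{S^2}\la SC,\HH D_Yf\ra .
\end{equation}

Next we transform the correction term in \eqref{hat}. By \eqref{transf}, $\bar c=c+\gamma-2(f-t)$. Lemma \ref{ident} gives
\begin{align*}
\frac14\int_{S^2}\big(\Delta(\Delta+2)f\big)D_Y\bar c
&=\frac12\int_{S^2}\la\HH f,D_Y\HH\bar c\ra
=-\frac12\int_{S^2}\la\HH D_Yf,\bar C\ra\\
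&=-\frac12\int_{S^2}\la\HH D_Yf,SC\ra,
\end{align*}
where the last step uses $\int_{S^2}\la D_Y\HH f,\HH f\ra=0$. Hence
\[
\int_{S^2}\bar{\hm}\,D_Y\bar c=\int_{S^2}(S\hm)D_Y(c+\gamma+2t)-2\int_{S^2}(S\hm)D_Yf-\frac12\int_{S^2}\la SC,\HH D_Yf\ra .
\]
The last two terms cancel the last two terms of \eqref{classical}, and we are left with
\[
\bar Q_Y-Q_Y=\text{const}+R_1+R_2+R_3+2\int_{S^2}\hm\,D_Yt .
\]
For $Y=Z_k$ we have $R_2=0$ and $D_Yt=\alpha_i\epsilon^{ik}{}_j\X^j$. For $Y=\na\X^k$ we have $D_Yt=\alpha_0\X^k+\alpha_k$. Since $\hm$ and $m$ have the same $\ell\le1$ modes, the last integral is the term subtracted in the definition of $R_J^k$ or $R_C^k$.

Finally, \eqref{transf} shows that $\bar m=S\hm+\frac18\Delta(\Delta+2)(c+\gamma)$ and that the second potential of $\bar C$ is $\cb+\gb$. Thus $\bar M^k=-2\int_{S^2}(S\hm)Z_k(\cb+\gb)+B^k(C+G)$, and $\bar M^k-M^k=R_4+R_5$.
\end{proof}

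\begin{remark}
The cancellation in this proof removes an ambiguity that can be infinite. Suppose $C=|u|^{1-p}A$ near one end, with $A$ independent of $u$ and $\frac12<p<1$. If $\int_{S^2}\la A,\HH D_Yf\ra\ne0$, the last term of \eqref{classical} grows like $|u|^{1-p}$, while the others stay bounded. The classical fluxes in the two systems then differ by an infinite amount.
\end{remark}

\section{Supertranslation invariance without decay}

We treat one end at a time. Fix a sign and put $I_T=\pm[T,2T]$ and $I_T^*=\pm[T/2,4T]$. Call a continuous function $g(u)$ \emph{negligible} at this end if
\[
\frac1T\int_{I_T}|g|\,du\to0\quad\text{as }T\to\infty .
\]
Summing over dyadic intervals, we then have $\frac1T\int_0^T|g(\pm u)|\,du\to0$. Implicit constants below may depend on the data and on $f$, but not on $u$ or $T$.

We use two standard estimates. Elliptic regularity and the embeddings $W^{2,4}\subset W^{1,\infty}$ and $H^{1/2}\subset L^4$ on $S^2$ give, for any symmetric traceless tensor $C$ with potentials $c,\cb$,
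\begin{equation}\label{ell}
\|c\|_{W^{1,\infty}}+\|\cb\|_{W^{1,\infty}}\lesssim\|C\|_{L^4}\lesssim\|C\|_{1/2}.
\end{equation}
Multiplication by a Lipschitz function $w$ is bounded on $L^2$ and $H^1$, hence on $H^{1/2}$, and $D_Y$ maps $H^{1/2}$ to $H^{-1/2}$. Therefore
\begin{equation}\label{mult}
\Big|\int_{S^2}w\la N,D_YC\ra\Big|\lesssim\|w\|_{W^{1,\infty}}\|N\|_{1/2}\|C\|_{1/2}.
\end{equation}

\begin{lemma}\label{growth}
Let $s\ge0$. If $e_s$ is bounded at an end, then $\|C(u)\|_s=O(|u|^{1/2})$ and $\|S\hm(u)\|_{L^1}=O(\log|u|)$ there. If $e_s\to0$, then $\|C(u)\|_s=o(|u|^{1/2})$.
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality on dyadic intervals gives
\[
\|C(u)\|_s\le\|C(\pm1)\|_s+\sum_{1\le2^j\le|u|}2^{j/2}e_s(\pm2^j)^{1/2},
\]
which proves both claims about $C$. For $|u|\ge\sup|f|$, equation \eqref{evol} gives
\[
\|S\hm(u)\|_{L^1}\le\|\hm(0)\|_{L^1}+\frac18\int_{\pm[0,2|u|]}\|N\|_0^2\,dv=O(\log|u|).\qedhere
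\]
\end{proof}

\begin{proposition}\label{est}
Suppose that $e_{1/2}$ is bounded at an end. Then, at that end:
\begin{enumerate}
\item $R_1$ is negligible if $\|C\|_{1/2}=o(|u|^{1/2})$.
\item $R_2$ is negligible if $e_0\to0$.
\item $R_3$ and $R_4$ are negligible.
\item $R_5$ is negligible if $e_1$ is bounded and $\|C\|_1=o(|u|^{1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\ge2\sup|f|$, so that the segment from $u$ to $u+f(x)$ lies in $I_T^*$ whenever $u\in I_T$. The integral of $\|N\|_s^2$ over $I_T^*$ is a sum of three values of $e_s$.

(1) The indicator function of the region between two cuts cannot be used as $w$ in \eqref{mult}, so we first integrate in $u$. For a continuous, compactly supported function $\varphi$, Fubini's theorem gives
\begin{equation}\label{dual}
\int\varphi R_1\,du=-\frac14\int\!\!\int_{S^2}w\la N,D_YC\ra\,dv,\qquad
w(v,x)=\int_0^{f(x)}\varphi(v-\lambda)\,d\lambda .
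\end{equation}
If $|\varphi|\le1$ and $\varphi$ is supported in $I_T$, then $w$ vanishes for $v\notin I_T^*$, and $|w|\le|f|$ and $|\na w|\le|\na f|$. We apply \eqref{mult} and take the supremum over $\varphi$:
\[
\int_{I_T}|R_1|\,du\lesssim\int_{I_T^*}\|N\|_{1/2}\|C\|_{1/2}\,dv\lesssim T^{1/2}\sup_{I_T^*}\|C\|_{1/2}=o(T).
\]

(2) By Fubini's theorem, $\int_{I_T}|R_2|\,du\lesssim T\int_{I_T^*}\|N\|_0^2\,dv=o(T)$.

(3) From \eqref{incr} and Minkowski's inequality,
\[
\int_{I_T}\|\mu\|_{L^1}\,du\lesssim\int_{I_T^*}\|N\|_0^2\,dv\lesssim1,\qquad
\int_{I_T}\|G\|_{L^4}\,du\lesssim\int_{I_T^*}\|N\|_{1/2}\,dv\lesssim T^{1/2}.
\]
By \eqref{ell}, applied to $C$ and to $G$, and by Lemma \ref{growth},
\[
|R_3|+|R_4|\lesssim T^{1/2}\|\mu\|_{L^1}+(\log T)\|G\|_{L^4}\quad\text{on }I_T .
\]
Hence $\int_{I_T}(|R_3|+|R_4|)\,du\lesssim T^{1/2}\log T$.

(4) We have
\begin{equation}\label{gradG}
\na G=\int_u^{u+f}\na N\,dv+\na f\otimes SN .
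\end{equation}
Integrating in $u$ first for each fixed $x$, we find $\int_{I_T}\|G\|_1^2\,du\lesssim\int_{I_T^*}\|N\|_1^2\,dv\lesssim1$. Since $|R_5|\lesssim\|C\|_1\|G\|_1+\|G\|_1^2$, it follows that
\[
\int_{I_T}|R_5|\,du\lesssim T^{1/2}\sup_{I_T}\|C\|_1+1=o(T).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) follow from Proposition \ref{exact}, Lemma \ref{growth}, and Proposition \ref{est}, applied at both ends.

For (3), suppose first that $|N|+|\na N|=O(|u|^{-p})$ with $\frac12<p<1$. By \eqref{incr} and \eqref{gradG},
\[
\|C\|_{W^{1,\infty}}=O(|u|^{1-p}),\qquad\|G\|_{W^{1,\infty}}=O(|u|^{-p}),\qquad\|\mu\|_{L^\infty}=O(|u|^{-2p}),
\]
and $S\hm$ is bounded. So $R_1$, $R_2$, and $R_5$ are $O(|u|^{1-2p})$. By \eqref{ell}, $R_3$ and $R_4$ are $O(|u|^{1-3p}+|u|^{-p})$, which is smaller.

If $|N|+|\na N|=o(|u|^{-1/2})$, the three displayed bounds hold with $p=\frac12$ and with $o$ in place of $O$, and $S\hm=O(\log|u|)$. Then $R_1$, $R_2$, and $R_5$ tend to zero, and $R_3$ and $R_4$ are $O(|u|^{-1/2}\log|u|)$.
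\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The hypothesis implies that $e_{1/2}\to0$ and that $E$ and $P^k$ have finite limits at both ends. Part (1) is then immediate from \eqref{mean}. In (2), at each end $R_J^k-\kappa$ is a combination of the given form, up to $o(1)$. A nonconstant combination tends to infinity in absolute value, so \eqref{mean} forces this one to vanish. The proof for $C^k$ is the same.
\end{proof}

\begin{remark}
A full angular derivative was used only for $R_5$. If the term $M^k$ is dropped from the center of mass, the condition $e_{1/2}\to0$ suffices for all six quantities $Q_Y$.
\end{remark}

\section{Necessary conditions for supertranslation invariance}

The proof of Theorem \ref{iff} rests on a rigidity property of tensors on the sphere. A dot denotes $\pl_\tau$.

\begin{lemma}\label{rigid}
Let $s>1$, and let $\Gamma\in H^1_{\rm loc}((0,\infty);H^s(S^2))$ be a family of symmetric traceless tensors with $\|\Gamma(\tau)\|_s\to0$ as $\tau\to0$. If
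\[
\la\dot\Gamma,D_{Z_k}\Gamma\ra=0\quad\text{almost everywhere, for }k=1,2,3,
\]
then $\Gamma=0$.
\end{lemma}

\begin{proof}
By \eqref{DY}, the hypothesis reads $\la\dot\Gamma,\na_{Z_k}\Gamma\ra+2\X^k\la\dot\Gamma,*\Gamma\ra=0$. We multiply by $\X^k$ and sum over $k$. Since $\sum\X^kZ_k=0$ and $\sum(\X^k)^2=1$, we get $\la\dot\Gamma,*\Gamma\ra=0$. The $Z_k$ span every tangent plane, so also $\la\dot\Gamma,\na_a\Gamma\ra=0$.

Where $\Gamma\ne0$, the tensors $\Gamma$ and $*\Gamma$ form an orthogonal basis of the symmetric traceless tensors. Hence $|\Gamma|^2\dot\Gamma=\la\dot\Gamma,\Gamma\ra\Gamma$ almost everywhere. Pairing with $\na_a\Gamma$, we find that $g=|\Gamma|^2$ satisfies
\begin{equation}\label{product}
\dot g\,\na g=0\quad\text{almost everywhere.}
\end{equation}

As $H^s(S^2)$ is an algebra, $g\in H^1_{\rm loc}((0,\infty);H^s)$. In particular, $\na\dot g=\pl_\tau\na g$ is locally square integrable. The weak derivative of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}. Applying this to $\dot g(\tau,\cdot)$ for almost every $\tau$ shows that $\na\dot g=0$ almost everywhere on $\{\dot g=0\}$. Applying it to the components of $\na g(\cdot,x)$ for almost every $x$ shows the same on $\{\na g=0\}$. By \eqref{product}, the union of these two sets has full measure.

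Thus $\na g$ is independent of $\tau$, and letting $\tau\to0$ gives $\na g=0$. Each $\Gamma(\tau)$ is therefore a continuous tensor of constant length. If this length were positive, the eigenlines of the positive eigenvalue of $\Gamma(\tau)$ would form a continuous line field on $S^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
We use the interpolation inequalities
\begin{equation}\label{interp}
e_1\le e_0^{1-1/s}e_s^{1/s},\qquad\|C\|_1\le\|C\|_0^{1-1/s}\|C\|_s^{1/s}.
\end{equation}
The energy is nonincreasing and bounded below, so $e_0\to0$ and hence $e_1\to0$ as $u\to+\infty$. By Lemma \ref{growth} and Proposition \ref{est}, all the $R_i$ are negligible at $+\infty$. By Proposition \ref{est}(3), $R_3$ and $R_4$ are also negligible at $-\infty$. It follows from Proposition \ref{exact} that:
\begin{itemize}
\item the flux of angular momentum is invariant if and only if $R_1$ has Ces\`aro limit zero at $-\infty$ for every $f$ and every $Y=Z_k$;
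\item the flux of center of mass is invariant if and only if $R_1+R_2+R_5$ has Ces\`aro limit zero at $-\infty$ for every $f$ and every $Y=\na\X^k$.
\end{itemize}

\emph{Sufficiency.} If $\|C\|_0=o(|u|^{1/2})$, then $\|C\|_1=o(|u|^{1/2})$ by \eqref{interp} and Lemma \ref{growth}, and $R_1$ is negligible by Proposition \ref{est}(1). If $e_0\to0$ at $-\infty$, then $e_1\to0$ at both ends and Theorem \ref{main} applies.

\emph{Necessity in (1).} For $\tau>0$, set
\[
C_T(\tau,x)=T^{-1/2}C(-T\tau,x).
\]
For $0<a<b$,
\[
\int_a^b\|\dot C_T\|_s^2\,d\tau=\int_{-bT}^{-aT}\|N\|_s^2\,dv
\]
is bounded independently of $T$. Lemma \ref{growth} gives $\|C_T(\tau)\|_s\lesssim\tau^{1/2}+T^{-1/2}$. By the theorems of Rellich and Arzel\`a-Ascoli, any sequence $T\to\infty$ has a subsequence along which
\[
C_T\to\Gamma\ \text{ in }C^0_{\rm loc}((0,\infty);H^1),\qquad
\dot C_T\rightharpoonup\dot\Gamma\ \text{ in }L^2_{\rm loc}((0,\infty);H^s).
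\]
The limit satisfies $\|\Gamma(\tau)\|_s\lesssim\tau^{1/2}$.

Fix $f$, $Y=Z_k$, and $\varphi\in C_c^\infty(0,\infty)$. By assumption, $\Phi(r)=\int_0^rR_1(-u)\,du$ is $o(r)$. Hence
\[
\frac1T\int\varphi(-u/T)R_1(u)\,du=-\frac1T\int\varphi'(\tau)\Phi(T\tau)\,d\tau\to0 .
\]
At $v=-T\tau$ we have $\la N,D_YC\ra=-\la\dot C_T,D_YC_T\ra$. By \eqref{dual}, the left side above equals
\[
\frac14\int\!\!\int_{S^2}\Big(\int_0^{f}\varphi(\tau+\lambda/T)\,d\lambda\Big)\la\dot C_T,D_YC_T\ra\,d\tau .
\]
The factor in parentheses converges uniformly to $f\varphi$, with support in a fixed compact set. On that set $D_YC_T$ converges strongly and $\dot C_T$ weakly in $L^2$. Therefore
\[
\int\!\!\int_{S^2}\varphi f\la\dot\Gamma,D_Y\Gamma\ra\,d\tau=0 .
\]
Since $\varphi$, $f$, and $k$ are arbitrary, Lemma \ref{rigid} gives $\Gamma=0$. The sequence was also arbitrary, so $C_T(1)\to0$ in $H^1$. That is,
\begin{equation}\label{small}
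\|C(u)\|_1=o(|u|^{1/2})\quad\text{as }u\to-\infty .
\end{equation}

\emph{Necessity in (2).} Invariance of the angular momentum flux gives \eqref{small}. By Proposition \ref{est}, $R_1$ and $R_5$ are then negligible for the boost fields, so $R_2$ has Ces\`aro limit zero at $-\infty$. Take $Y=\na\X^k$ and $f=\X^k$. The corresponding term is
\[
R_2^{(k)}(u)=\frac14\int_{S^2}\X^k\int_u^{u+\X^k}v|N|^2\,dv .
\]
For $u\le-1$ the integrand on $S^2$ is nonpositive, whatever the sign of $\X^k$. Thus, for $T\ge2$, Fubini's theorem gives
\[
-\frac1T\sum_{k=1}^3\int_{-3T}^{-1}R_2^{(k)}\,du\ \ge\ \frac1{4T}\int_{-2T}^{-T}\int_{S^2}\sum_{k=1}^3(\X^k)^2|v||N|^2\,dv\ \ge\ \frac14e_0(-T).
\]
The left side tends to zero, and so $E(-2T)-E(-T)\to0$.
\end{proof}

\section{Examples at the threshold}

This section proves Theorem \ref{sharp}. In each example we prescribe the shear, take $\hm(0,\cdot)$ to be a constant and $N_a(0,\cdot)=0$, and solve \eqref{evol}. The energy radiated for $u\ge0$ will be finite, so $E>0$ if the constant is large.

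The shear will be invariant under the half-turns about the three coordinate axes, and hence so are all the data. The integrands of $P^k$, $J^k$, and $C^k$ are linear in $\X^k$, which changes sign under two of the half-turns. So these quantities vanish for all $u$, and $R_J^k=\bar J^k$. When $t=0$ we also have $R_C^k=\bar C^k$.

\subsection{The rate of decay}\label{sub:decay}
Let $A=\HH\big((\X^3)^2\big)$, so that $|A|^2=2(1-(\X^3)^2)^2$. Let $Y=Z_1$ and $f_0=-Y(|A|^2)$. The function $f_0$ is nonzero, even under the antipodal map, and of mean zero. So it has only modes $\ell\ge2$, and
\[
b:=\int_{S^2}|A|^2Y(f_0)=\int_{S^2}f_0^2>0 .
\]
Take $C=a(u)A$. Since $\la A,D_YA\ra=\frac12Y(|A|^2)$, an integration by parts gives, for any $f$,
\begin{equation}\label{separable}
R_1(u)=-\frac1{16}\int_{S^2}Y(|A|^2)\,a(u+f)^2=\frac18\int_{S^2}|A|^2\,Y(f)\,(aa')(u+f).
\end{equation}

Choose $a$ smooth with $a=|u|^{1/2}$ for $u\le-1$ and $a=0$ for $u\ge0$, and let $f=f_0$. For large positive $u$ we have $R_1=R_3=0$. For large negative $u$ we have $aa'=-\frac12$, so $R_1=-b/16$. There $\mu=O(|u|^{-1})$, $G=O(|u|^{-1/2})$, and $S\hm=O(\log|u|)$, so $R_3=O(|u|^{-1/2}\log|u|)$. Hence $\delta\bar J^1=b/16>0$, which proves (1).

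\begin{remark}\label{means}
Ordinary limits cannot replace the means in Theorem \ref{main}(1), even if $\int\|N\|_s^2\,du<\infty$ for every $s$. Take $a=0$ for $u\le0$ and
\[
a(u)=u^{1/3}+\sum_{j\ge1}2^{-j/4}\beta(u-2^j)\quad\text{for }u\ge1,
\]
where $\beta\in C_c^\infty(0,1)$ and $\beta'=1$ near $\frac12$. Then $a'\in L^2(\R)$. Let $f=\frac12+\eta f_0$ with $\eta>0$ small. By \eqref{separable}, $R_1(2^j)\sim\frac18\eta b\,2^{j/12}$, while $R_3(2^j)=O(2^{-j/6})$. So $\bar J^1$ is unbounded although $J^1\equiv0$.
\end{remark}

\subsection{The angular regularity}
We use polar coordinates $(\theta,\phi)$, in which $\X^3=\cos\theta$ and $Z_3=\pl_\phi$. Let $\chi(\theta)$ be a nonzero smooth function supported in the band $\pi/6<\theta<\pi/3$. Choose $\rho\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\rho(\tau-j)^2=1$. For $j\ge1$ and $u>0$, put
\[
n_j=2^{3^j},\qquad h_j=\chi(\theta)\cos(n_j\phi-\log u),\qquad
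h^+=u^{1/2}\sum_{j\ge1}\lambda_j\,\rho(\log u-j)\,h_j,
\]
with constants $\lambda_j>0$ to be chosen. The function $h^+$ vanishes for $u\le1$, and we extend it by zero. Let $h^-$ be its pullback by the half-turn about the first axis, and set
\[
C=C^++C^-,\qquad C^\pm=*\HH h^\pm .
\]
The $n_j$ are even, so $C$ is invariant under all three half-turns. Its potentials are $c=0$ and $\cb=h^++h^-$.

The function $h_j$ contains only modes $\ell\ge n_j$, its $L^2$ norm is independent of $j$ and $u$, and $\X^3\ge\frac12$ on its support. Therefore
\[
\|\HH h_j\|_0^2\asymp n_j^4,\qquad\int_{S^2}\X^3|\na(\Delta+2)h_j|^2\asymp n_j^6,
\]
and both quantities are independent of $u$. For $0\le s\le1$ and $u\ge1$, we also have
\begin{equation}\label{sizes}
\|C^\pm\|_s+u\|\pl_uC^\pm\|_s\lesssim u^{1/2}\max\lambda_jn_j^{2+s},\qquad
\|N\|_{L^\infty}\lesssim u^{-1/2}\max\lambda_jn_j^2,
\end{equation}
where the maximum is over those $j$ with $|j-\log u|<1$. Since $\log3>1$, every negative power of such an $n_j$ is $O(e^{-2u})$.

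Choose $f$ equal to $1$ near the northern band and to $0$ near its southern image. The functions $1,\X^1,\X^2,\X^3$ are linearly independent on every open set, so we can adjust $f$ near the equator to arrange $t=0$. Then
\[
G(u)=C^+(u+1)-C^+(u),
\]
so $\gamma=0$ and $R_3=0$. All the $R_i$ vanish for $u\le0$.

For (2), let $\lambda_j^{-2}=n_j\|\HH h_j\|_0^2$, so that $\lambda_j\asymp n_j^{-5/2}$. The bounds on the news follow from \eqref{sizes}. For $Y=Z_3$, the operator $D_Y$ is the Lie derivative along $\pl_\phi$, which commutes with $*\HH$. We have
\[
\pl_uh_j=-\frac1{n_ju}\pl_\phi h_j,\qquad\|\HH\pl_\phi h_j\|_0=n_j\|\HH h_j\|_0,
\]
and the tensors $\HH h_j$ and $\HH\pl_\phi h_j$, $j\ge1$, are mutually orthogonal in $L^2$. Thus, for $u\ge e$,
\[
\int_{S^2}\la\pl_uC^+,D_YC^+\ra=-\sum_{j\ge1}\lambda_j^2\,n_j\|\HH h_j\|_0^2\,\rho(\log u-j)^2=-1 .
\]
So $R_1=\frac14$ for $u\ge e$, and $\delta\bar J^3=\frac14$.

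For (3), let $\lambda_j^{-2}=\int_{S^2}\X^3|\na(\Delta+2)h_j|^2$, so that $\lambda_j\asymp n_j^{-3}$. Again \eqref{sizes} gives the bounds on the news. It also shows that $\|C^\pm\|_{1/2}$ and $\|\pl_uC^\pm\|_{1/2}$ decay exponentially. Hence $R_1$, $R_2$, and $R_4$ tend to zero as $u\to+\infty$, by \eqref{ell} and \eqref{mult}. Orthogonality in $\phi$ gives
\[
\int_{S^2}\X^3|\na(\Delta+2)h^\pm|^2=\pm u\quad\text{for }u\ge e .
\]
For such $u$, it follows that $B^3(C)=0$ and $B^3(C+G)=-\frac1{16}\big((u+1)-u\big)$. So $R_5=-\frac1{16}$ and $\delta\bar C^3=-\frac1{16}$. This completes the proof of Theorem \ref{sharp}.

\section{Summary}

The total fluxes of the CWY angular momentum $J^k$ and center of mass $C^k$ have the following properties.

(1) They are supertranslation invariant if the news lies in $L^2(\R;H^{1/2})$ and $L^2(\R;H^1)$, respectively. The memory and the fluxes themselves may diverge.

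(2) The invariance holds with ordinary limits if the news and its gradient are $o(|u|^{-1/2})$. It can fail if they are $O(|u|^{-1/2})$.

(3) The Sobolev exponents $\frac12$ and $1$ cannot be lowered, even for exponentially decaying news.

(4) Suppose that the energy is bounded below and $e_s$ is bounded for some $s>1$. Then invariance for $J^k$ is equivalent to $\|C(u)\|_{L^2}=o(|u|^{1/2})$, and invariance for both $J^k$ and $C^k$ is equivalent to $E(2u)-E(u)\to0$, as $u\to-\infty$.

These statements concern supertranslations, with the metric $\sigma$ fixed, and say nothing about boosts of the observer. The examples of Section 6 are null infinity data, the setting in which the earlier invariance theorem is proved. We do not claim that they arise from complete asymptotically flat Cauchy data.

\end{document}
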